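\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Return and hitting times via the renewal equation]{\textbf{Return- and hitting-time limits in infinite measure via the asymptotic renewal equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A40, 37A50, 60F05.}
\keywords{infinite invariant measure, uniform set, rare events, return-time statistics, hitting-time statistics, renewal equation}

\begin{abstract}
We give a short proof of a theorem of Rechberger and Zweim\"uller about small subsets of a uniform set in an infinite measure preserving system whose return sequence is regularly varying of index $\alpha\in[0,1]$. It asserts that return times have a limit law exactly when hitting times do, and that an explicit equation links the two laws. We observe that the computation behind Aaronson's asymptotic renewal equation, applied to a shrinking target, gives an asymptotically affine relation between the Laplace transforms of the two times. Both implications, the equation, and the Lipschitz continuity of the hitting-time limit follow from this one relation. The case $\alpha=0$ needs no dynamical argument of its own.
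\end{abstract}

\maketitle

\section{Introduction}

For ergodic probability preserving maps, Haydn, Lacroix and Vaienti \cite{HLV} showed that the limit laws of return times and of hitting times of small sets determine each other. The infinite measure counterpart of this fact is the central result, Theorem 4.3, of the paper \cite{RZ} by Rechberger and Zweim\"uller. This note contains a simpler proof of that theorem in its full generality.

\medskip\noindent
\textbf{General setup.} Let $T$ be a conservative ergodic measure preserving transformation (\emph{c.e.m.p.t.}) of a $\sigma$-finite measure space $(X,\mathcal{A},\mu)$. Thus $T$-invariant functions are a.e.\ constant, and if $\mu(E)>0$, then almost every orbit enters $E$ infinitely often. We write
\[
\varphi_E(x):=\inf\{n\geq1:T^nx\in E\},
\]
and $\mu_E:=\mu(E\cap\,\cdot\,)/\mu(E)$ if $0<\mu(E)<\infty$. The variable $\varphi_E$ is called the \emph{return time} of $E$ when considered under $\mu_E$, and the \emph{hitting time} of $E$ when considered under a fixed probability $\nu\ll\mu$.

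\medskip\noindent
\textbf{Distribution functions and Laplace transforms.} Denote by $\mathcal{F}$ the class of non-decreasing right-continuous functions $[0,\infty)\to[0,1]$. In this class, $G_k\Rightarrow G$ means convergence at every continuity point $t>0$ of $G$, that is, weak convergence of the associated laws on $[0,\infty]$. By monotonicity it implies
\begin{equation}\label{Eq_Moving}
G_k(t_k)\longrightarrow G(t)\quad\text{if }t_k\to t>0\text{ and }G\text{ is continuous at }t.
\end{equation}
Every sequence in $\mathcal{F}$ has a convergent subsequence (Helly's theorem). For measurable $h\geq0$ on $(0,\infty)$ put $\mathcal{L}[h](s):=\int_0^\infty h(z)e^{-sz}\,dz$. This transform turns convolutions into products, and if it is finite for all $s>0$, then it determines $h$ almost everywhere. See \cite[VIII.6, XIII.1, XIII.2]{F} for these facts.

\medskip\noindent
\textbf{Uniform sets and regular variation.} The \emph{transfer operator} $\widehat{T}$ on $L_1(\mu)$ is defined by $\int g\,\widehat{T}w\,d\mu=\int(g\circ T)\,w\,d\mu$ for $g\in L_\infty(\mu)$. Let $\|\cdot\|_Y$ be the essential supremum norm on $Y$. A set $Y$ with $0<\mu(Y)<\infty$ is \emph{uniform} if there are a probability density $u$ and an increasing homeomorphism $a_T$ of $[0,\infty)$ such that
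\begin{equation}\label{Eq_Uniform}
\Big\|\frac{1}{a_T(n)}\sum_{l=0}^{n-1}\widehat{T}^lu-1\Big\|_Y\longrightarrow0\quad\text{as }n\to\infty.
\end{equation}
Then $(a_T(n))$ is a \emph{return sequence} of $T$, and we let $b_T$ be the inverse function of $a_T$. The notation $a_T\in\mathcal{R}_\alpha$ means that $a_T(yz)/a_T(z)\to y^\alpha$ as $z\to\infty$, for each $y>0$. We shall need nothing about regular variation beyond this definition.

\medskip\noindent
\textbf{The proofs in \cite{RZ} and \cite{B}.} The argument of \cite{RZ}, which builds on \cite{DE} and \cite{PSZ2}, splits $\{\varphi_E\leq n\}$ according to the last visit to $E$. This produces a sum of integrals of $\widehat{T}^lu$ over sets which vary with $l$, so that (\ref{Eq_Uniform}) cannot be applied directly. For $\alpha>0$ the sum is therefore cut into blocks and bounded from above and below by Riemann sums, at values of the time parameter chosen to suit all subdivisions, after which the mesh is sent to zero. A second argument handles $\alpha=0$, a further dynamical estimate gives Lipschitz continuity, and the initial measure is changed by a theorem from \cite{Z}. Bansard-Tresse \cite{B} adapts the block method to extend the $\alpha>0$ case to the process of all successive visits.

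\medskip\noindent
\textbf{Outline and sources of the argument.} We replace the cutoff $1_{\{\varphi_E\leq n\}}$ by the weight $e^{-\varphi_E/n}$. The contribution of a visit at time $l$ then factors into $e^{-l/n}$ and a function which does not depend on $l$. Hence (\ref{Eq_Uniform}) applies to the whole sum at once, for every $\alpha\in[0,1]$, and no subdivision is needed. The result is Proposition \ref{P_Renewal}, the only statement about the dynamics which we have to prove.

The ingredients are classical. The factorization and its combination with (\ref{Eq_Uniform}) come from the proof of Aaronson's \emph{asymptotic renewal equation} \cite[\S3.8]{A}. There the target is fixed, and one side of the identity tends to $1$. Our point is that for shrinking targets this side is the Laplace transform of the hitting time, and that retaining it yields the entire theorem. For $\alpha>0$, the resulting relation between the transforms of the limit laws is recorded in \cite[\S2.2]{B}, as a reformulation of the theorem of \cite{RZ}. In finite measure, Zhang \cite{Zh} used Laplace transforms to show that return times are asymptotically exponential iff hitting times are. We also need special cases of the Abelian half of Karamata's theorem \cite[\S1.7]{BGT} and of the principle that limit laws do not depend on the initial density (\cite{E}, \cite[\S3.6]{A}, \cite{Z}). Their standard proofs take a few lines and are included.

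\section{The relation between return- and hitting-time limits}\label{Sec_Results}

\noindent
\textbf{Hitting and returning inside a uniform set.} We first state the result to be proved, \cite[Theorem 4.3]{RZ}. It is formulated there for $\nu=\mu_Y$, and other initial measures are covered by a separate lemma.

\begin{theorem}[\textbf{Distorted return and hitting times}, \cite{RZ}]\label{T_Main}
Let $T$ be a c.e.m.p.t.\ on $(X,\mathcal{A},\mu)$, $\mu(X)=\infty$, which has a uniform set $Y$ and satisfies $a_T\in\mathcal{R}_\alpha$, $\alpha\in[0,1]$. Given measurable sets $E_k\subseteq Y$ with $0<\mu(E_k)\to0$ and a probability $\nu\ll\mu$, put
\[
\widetilde{G}_k(t):=\mu_{E_k}\big(\mu(E_k)\,a_T(\varphi_{E_k})\leq t\big),\qquad
G_k(t):=\nu\big(\mu(E_k)\,a_T(\varphi_{E_k})\leq t\big).
\]
Then $\widetilde{G}_k\Rightarrow\widetilde{G}$ for some $\widetilde{G}\in\mathcal{F}$ iff $G_k\Rightarrow G$ for some $G\in\mathcal{F}$. When this happens, we have for all $t\geq0$
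\begin{equation}\label{Eq_Main}
G(t)=
\begin{cases}
t\displaystyle\int_0^1\big[1-\widetilde{G}(t(1-r)^\alpha)\big]\,\alpha r^{\alpha-1}\,dr & \text{if }\alpha\in(0,1],\\[3mm]
t\,[1-\widetilde{G}(t)] & \text{if }\alpha=0,
\end{cases}
\end{equation}
and $G$ is Lipschitz on $[0,\infty)$, with constant $1$.
\end{theorem}

For $\alpha>0$ a change of variables gives the version with linear normalization, \cite[Theorem 4.2]{RZ}.

\begin{theorem}[\textbf{Normalized return and hitting times}, \cite{RZ}]\label{T_Linear}
In the setting of Theorem \ref{T_Main} let $\alpha>0$ and $\gamma_T(s):=1/b_T(1/s)$. Let $\widetilde{F}_k$ and $F_k$ be the distribution functions of $\gamma_T(\mu(E_k))\,\varphi_{E_k}$ under $\mu_{E_k}$ and $\nu$, respectively. Then $\widetilde{F}_k\Rightarrow\widetilde{F}$ for some $\widetilde{F}\in\mathcal{F}$ iff $F_k\Rightarrow F$ for some $F\in\mathcal{F}$, and in that case
\begin{equation}\label{Eq_Linear}
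F(z)=\int_0^z[1-\widetilde{F}(y)]\,\alpha(z-y)^{\alpha-1}\,dy\quad\text{for }z\geq0.
\end{equation}
\end{theorem}

\medskip\noindent
\textbf{A renewal equation for shrinking targets.} Both theorems rest on the following proposition. It says that, after exponential smoothing, the simple $\alpha=0$ form of (\ref{Eq_Main}) holds for every $\alpha$, up to a constant factor. No convergence of distributions is assumed.

\begin{proposition}[\textbf{Asymptotic renewal equation for small sets}]\label{P_Renewal}
In the setting of Theorem \ref{T_Main} fix $t>0$, and put $N_k:=b_T(t/\mu(E_k))$ and $f_k:=\exp(-\varphi_{E_k}/N_k)$. Then
\begin{equation}\label{Eq_Renewal}
\int f_k\,d\nu=\Gamma(1+\alpha)\,t\int(1-f_k)\,d\mu_{E_k}+o(1)\quad\text{as }k\to\infty.
\end{equation}
\end{proposition}

\section{Proofs for Section \ref{Sec_Results}}

\noindent
\textbf{The dynamical part.} Note that $N_k\to\infty$ and $\mu(E_k)\,a_T(N_k)=t$.

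\begin{proof}[\textbf{Proof of Proposition \ref{P_Renewal}}]
\textbf{(i)} Let $1\leq l_1<l_2<\ldots$ be the times at which an orbit visits $E_k$, so that $l_1=\varphi_{E_k}$ and $l_{j+1}-l_j=\varphi_{E_k}\circ T^{l_j}$. Telescoping gives, a.e.,
\[
f_k=\sum_{j\geq1}\big(e^{-l_j/N_k}-e^{-l_{j+1}/N_k}\big)
=\sum_{l\geq1}e^{-l/N_k}\,\big(1_{E_k}(1-f_k)\big)\circ T^l.
\]
Integrating against the density $u$ from (\ref{Eq_Uniform}), we get
\begin{equation}\label{Eq_Exact}
\int f_k\,u\,d\mu=t\int U_k\,(1-f_k)\,d\mu_{E_k},\quad\text{where }
U_k:=\frac{1}{a_T(N_k)}\sum_{l\geq1}e^{-l/N_k}\,\widehat{T}^lu.
\end{equation}

\noindent
\textbf{(ii)} We check that $U_k\to\Gamma(1+\alpha)$ uniformly on $Y$. Let $S(z):=\sum_{1\leq l\leq z}\widehat{T}^lu$. By (\ref{Eq_Uniform}) we have $\|u\|_Y<\infty$ and, as $a_T(z+1)\sim a_T(z)\to\infty$, also $\|S(z)/a_T(z)-1\|_Y\to0$ for $z\to\infty$. Writing $e^{-l/N_k}=\int_{l/N_k}^\infty e^{-y}\,dy$ gives
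\[
\|U_k-\Gamma(1+\alpha)\|_Y\leq\int_0^\infty\Big\|\frac{S(yN_k)}{a_T(N_k)}-y^\alpha\Big\|_Y\,e^{-y}\,dy,
\]
and the integrand tends to $0$ for each $y>0$. For large $z$ we have $a_T(2z)\leq4a_T(z)$, and hence $a_T(cz)\leq4c^2a_T(z)$ for all $c\geq1$. Thus, for large $k$ and all $y>0$,
\[
\|S(yN_k)\|_Y\leq\|S((1+y)N_k)\|_Y\leq2a_T((1+y)N_k)\leq8(1+y)^2a_T(N_k),
\]
and dominated convergence applies. Since $E_k\subseteq Y$ and $0\leq f_k\leq1$, identity (\ref{Eq_Exact}) now proves (\ref{Eq_Renewal}) with $u\,d\mu$ in place of $d\nu$.

\smallskip\noindent
\textbf{(iii)} It remains to show that $u-d\nu/d\mu$ lies in the closed linear subspace $V:=\{v\in L_1(\mu):\int f_k\,v\,d\mu\to0\}$. Outside $T^{-1}E_k$, a set of measure $\mu(E_k)\to0$, we have $\varphi_{E_k}=1+\varphi_{E_k}\circ T$ and hence $|f_k-f_k\circ T|\leq1/N_k$. For $w\in L_1(\mu)$ this gives
\[
\Big|\int f_k\,(w-\widehat{T}w)\,d\mu\Big|\leq\frac{\|w\|_1}{N_k}+\int_{T^{-1}E_k}|w|\,d\mu\longrightarrow0,
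\]
so that $w-\widehat{T}w\in V$. Any $g\in L_\infty(\mu)$ which annihilates $V$ therefore satisfies $g=g\circ T$, and is constant. By the Hahn--Banach theorem, $V$ contains every integrable function of integral zero.
\end{proof}

\medskip\noindent
\textbf{Passing to the limit.} From here on the map $T$ plays no further role.

\begin{proof}[\textbf{Proof of Theorem \ref{T_Main}}]
\textbf{(i)} Suppose that $G_k\Rightarrow G$ and $\widetilde{G}_k\Rightarrow\widetilde{G}$ both hold along some subsequence. Take a common continuity point $t>0$ of $G$ and $\widetilde{G}$, and let $N_k$, $f_k$ be as in the proposition. Then $G$ is continuous at $ty^\alpha$ for all but countably many $y>0$ (for all $y$, if $\alpha=0$). By Fubini's theorem, (\ref{Eq_Moving}) and dominated convergence, along the subsequence
\begin{align*}
\int f_k\,d\nu&=\int_0^\infty\nu(\varphi_{E_k}\leq yN_k)\,e^{-y}\,dy\\
&=\int_0^\infty G_k\Big(t\,\frac{a_T(yN_k)}{a_T(N_k)}\Big)e^{-y}\,dy
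\longrightarrow\int_0^\infty G(ty^\alpha)\,e^{-y}\,dy.
\end{align*}
The same computation applies to $\mu_{E_k}$ and $\widetilde{G}_k$. Hence (\ref{Eq_Renewal}) becomes
\begin{equation}\label{Eq_Limit}
\int_0^\infty G(ty^\alpha)\,e^{-y}\,dy=\Gamma(1+\alpha)\,t\int_0^\infty[1-\widetilde{G}(ty^\alpha)]\,e^{-y}\,dy.
\end{equation}
Both sides are right-continuous in $t$, so this holds for all $t\geq0$.

\smallskip\noindent
\textbf{(ii)} We claim that (\ref{Eq_Limit}) implies (\ref{Eq_Main}), and that it determines each of $G,\widetilde{G}\in\mathcal{F}$ in terms of the other. For $\alpha=0$ it reads $G(t)=t[1-\widetilde{G}(t)]$, and both claims are evident. For $\alpha>0$ put $F(z):=G(z^\alpha)$, $\widetilde{F}(z):=\widetilde{G}(z^\alpha)$, and substitute $t=s^{-\alpha}$, $y=sz$ to obtain
\[
\mathcal{L}[F](s)=\Gamma(1+\alpha)\,s^{-\alpha}\,\mathcal{L}[1-\widetilde{F}](s)\quad\text{for }s>0.
\]
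By uniqueness of Laplace transforms, the right-continuous functions $F$ and $\widetilde{F}$ determine each other. Moreover, $\Gamma(1+\alpha)s^{-\alpha}$ is the transform of $\alpha z^{\alpha-1}$, so $F$ is the convolution of this function with $1-\widetilde{F}$:
\begin{equation}\label{Eq_Convolution}
F(z)=z^\alpha\int_0^1\big[1-\widetilde{F}(z(1-r))\big]\,\alpha r^{\alpha-1}\,dr.
\end{equation}
This holds a.e., and then for all $z\geq0$ by right-continuity. With $z=t^{1/\alpha}$ it is (\ref{Eq_Main}).

\smallskip\noindent
\textbf{(iii)} Now let one of the sequences $(G_k)$, $(\widetilde{G}_k)$ converge. By (i) and (ii) the other has at most one limit point in $\mathcal{F}$. So it converges by Helly's theorem, and (\ref{Eq_Main}) holds. Finally, (\ref{Eq_Main}) shows that $t-G(t)$ equals $t\int_0^1\widetilde{G}(t(1-r)^\alpha)\,\alpha r^{\alpha-1}\,dr$ or $t\,\widetilde{G}(t)$, and is therefore non-decreasing. Thus $0\leq G(t')-G(t)\leq t'-t$ for $0\leq t\leq t'$.
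\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_Linear}}]
With $N_k:=b_T(1/\mu(E_k))$ we have
\[
F_k(z)=G_k\big(a_T(zN_k)/a_T(N_k)\big).
\]
By (\ref{Eq_Moving}), along any subsequence $G_k\Rightarrow G$ implies $F_k\Rightarrow F$, where $F(z):=G(z^\alpha)$. As $G\mapsto F$ is a bijection of $\mathcal{F}$, Helly's theorem gives the converse implication. The same is true of $\widetilde{F}_k$ and $\widetilde{G}_k$. The assertion now follows from Theorem \ref{T_Main}, since (\ref{Eq_Convolution}) is (\ref{Eq_Linear}) with $y=z(1-r)$.
\end{proof}

\begin{remark}[\textbf{Reading off the standard limit laws}]
Equation (\ref{Eq_Limit}) also identifies the limits which satisfy $\widetilde{G}=1-\theta+\theta G$ for some $\theta\in(0,1]$ (compare \cite[Lemma 7]{PSZ} and \cite[\S\S6--8]{RZ}). Let $\Lambda(t)$ be its left-hand side, and $c:=\theta\,\Gamma(1+\alpha)$. Then $\Lambda(t)=ct\,[1-\Lambda(t)]$, whence $\Lambda(t)=ct/(1+ct)$.
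\newline\textbf{a)} If $\alpha=0$, this says that $G(t)=\theta t/(1+\theta t)$.
\newline\textbf{b)} If $\alpha>0$, it says that $\int e^{-sz}\,dF(z)=c/(c+s^\alpha)$. Hence $F$ is the distribution function of $(\mathcal{E}/c)^{1/\alpha}\mathcal{G}_\alpha$, for a standard exponential variable $\mathcal{E}$ and an independent variable $\mathcal{G}_\alpha$ with $\mathbb{E}[e^{-s\mathcal{G}_\alpha}]=e^{-s^\alpha}$.
\end{remark}

\end{document}
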